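\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}

\begin{document}

\title{Monotonicity of entropy for Lozi maps, and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the topological entropy of the Lozi map
$L_{a,b}(x,y)=(1+y-a|x|,bx)$ depends on $a$ when $b$ is fixed. On the whole
parameter set of Misiurewicz's theorem on strange attractors, the symbolic
dynamics of the attractor grows with $a$ and its entropy is strictly
increasing. In the family as a whole monotonicity is false: if $b<1$ is close
to $1$, then as $a>0$ increases, the entropy returns from positive values to
zero at least $0.03\,(1-b)^{-1/3}$ times.
\end{abstract}

\section{Introduction}\label{sec:intro}

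One of the chief uses of kneading theory is to compare the members of a family
of maps. In the quadratic family and in the family of skew tent maps, the
kneading sequence moves in one direction when a parameter grows. Orbits are
then created and never destroyed, and the topological entropy is monotone,
see~\cite{MT,MV}.

In the plane there is no general reason for this. Dissipative smooth families
both create and destroy periodic orbits near every nondegenerate homoclinic
tangency~\cite{KKY}. For the Lozi maps
$$L_{a,b}(x,y)=(1+y-a|x|,\,bx)$$
kneading theories were built by Ishii~\cite{I1,I2} and by Misiurewicz and
\v Stimac~\cite{MS1}. However, a Lozi map has infinitely many kneading
sequences, and nothing obvious makes them move together. Ishii and
Sands~\cite{IS} proved that for every $a_*>1$ there is $b_*>0$ such that for
$|b|<b_*$ the entropy is a non-decreasing function of $a>a_*$. Yildiz~\cite{Y}
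found other directions of monotonicity, again for small $|b|$. These results
are obtained by perturbing the tent maps, and the dependence of entropy and of
periodic points on the parameters is the first of the open problems recalled
in~\cite{MS3}.

In this paper we ask whether the entropy is monotone in $a$ when $b$ is not
small, and we give two answers. The first one concerns the set $S$ for which
Misiurewicz~\cite{M} proved the existence of the strange attractor, and which
is the setting of~\cite{MS1}. We prove that \emph{on all of $S$ the symbolic
system of the attractor grows with $a$, and the entropy of the attractor is
strictly increasing} (Theorem~\ref{t:mono}).

The second answer is that \emph{the entropy of the Lozi family is not monotone
in $a$}. For every sufficiently large integer $m$, if
$$a=2\sin\frac{\pi}{m},\qquad \frac{a^3}{32}\le 1-b\le\frac{a^3}{29},$$
then the entropy is positive when $m$ is even and zero when $m$ is odd
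(Theorem~\ref{t:osc}). So horizontal lines enter and leave the zero entropy
locus arbitrarily many times. Near the point $(a,b)=(0,1)$, zero entropy was
proved in~\cite{MS3} for $1-b$ of order $a$; see~\cite{K2} for a further study
of that locus. The boundary of the set of parameters with homoclinic points is
studied in~\cite{K1}. As is pointed out in~\cite{MS3}, the absence of
homoclinic points of the fixed point is not enough for zero entropy, so we
have to control all recurrent orbits.

Several tools are borrowed. The continued fractions of Section~\ref{sec:vel}
come from~\cite{I1}, and the reduction of monotonicity to the sign of a
derivative comes from~\cite{IS}. What is new in the first part is the proof
that this sign is right throughout $S$. In the second part we rescale as
in~\cite{MS3} and set up an energy balance of Melnikov type, using the
modified energy of the symplectic Euler method~\cite{HLW}. The new point is
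that the corners of the map contribute four explicit terms to this balance,
whose phases reinforce each other or partly cancel according to the parity of
$m$. No computer assistance is needed.

Section~\ref{sec:pre} collects the facts about the attractor that we use. In
Section~\ref{sec:vel} we estimate how fast orbits move with $a$, and in
Section~\ref{sec:mono} we prove monotonicity on $S$. The remaining sections
are independent of those estimates. Section~\ref{sec:energy} introduces the
energy, Section~\ref{sec:circ} computes its change during one turn, and
Section~\ref{sec:osc} proves that the entropy oscillates.

\section{Preliminaries}\label{sec:pre}

We write $L=L_{a,b}$. An orbit of $L$ consists of points $(x_n,bx_{n-1})$,
$n\in\Z$, where
\begin{equation}\label{e:orbit}
x_{n+1}=1-a|x_n|+bx_{n-1}.
\end{equation}
An \emph{itinerary} of this orbit is a sequence $\e\in\{-1,+1\}^\Z$ such that
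$\e_nx_n\ge0$ for all $n$. We abbreviate the symbols to $-$ and $+$. For all
the parameters that we consider, $L$ has a saddle fixed point $X$ in the first
quadrant and another one, $Y$, in the third quadrant. Set
$$S=\Big\{(a,b): b>0,\ a\sqrt2>b+2,\ b<\frac{a^2-1}{2a+1},\ 2a+b<4\Big\}.$$
The horizontal sections of $S$ are intervals, and $a>1+b$ on $S$.\footnote{Some
later papers, such as~\cite{MS3}, omit the third inequality. This adds a thin
region with $b>0.44$, which we do not treat.}

Let $(a,b)\in S$. Let $\beta$ be the positive root of $\beta(a+\beta)=b$, and
put $p=1/(1-\beta)$. The unstable line of $X$ meets the horizontal axis at
$Z=(p,0)$. By~\cite{M}, the triangle $\Delta$ with vertices $Z,L(Z),L^2(Z)$ is
mapped into itself, the attractor
$\Lambda=\Lambda_{a,b}=\bigcap_{n\ge0}L^n(\Delta)$ is the closure of the
unstable manifold $W^u_X$, and $L|_\Lambda$ is topologically mixing.

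Each itinerary of an orbit in $\Lambda$ determines this orbit, and the
resulting coding map is continuous. We denote by $\Sigma_{a,b}$ the subshift
of \emph{essential admissible} sequences of~\cite{MS1}. By
\cite[Theorem~9]{MS1}, it is the smallest compact set of itineraries of points
of $\Lambda$ that codes all of $\Lambda$. The itineraries of points of $W^u_X$
are dense in it, and they have $\e_n=+$ for all sufficiently negative $n$.

Until the end of Section~\ref{sec:mono} we assume that $(a,b)\in S$, and we
write
$$\rho=1/\sqrt2,\qquad \kappa=b/a.$$

\begin{lem}\label{l:const}
We have
\begin{gather*}
\rho(2+b)<a<2-b/2,\qquad a>0.953+1.738\,b,\\
b<0.468,\qquad \kappa<0.265,\qquad p<\min(1.308,\,1+\rho b).
\end{gather*}
Every orbit in $\Lambda$ satisfies $-p<1-ap\le x_n\le p$. If
$x_n\le0\le x_{n+1}$, then
\begin{equation}\label{e:left}
|x_n|\le\rho p<0.925,\qquad a|x_n|<1.51,\qquad
a|x_n|<1.445\ \text{ if }b\le0.4.
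\end{equation}
\end{lem}

\begin{proof}
The third inequality defining $S$ says that $a>b+\sqrt{b^2+b+1}$. Squaring
shows that the square root exceeds $0.953+0.738\,b$. The right-hand side
increases with $b$, and its ratio to $b$ decreases. At $b=0.468$ it exceeds
both $2-b/2$ and $b/0.265$. This gives the bounds for $b$ and $\kappa$.

The inequality $2a+b<4$ is equivalent to $a+\beta<2$. Hence $ap-1<p$ and
$\beta>b/2$, so $p-1=b/(a+\beta-b)<\rho b$. Since $0.235\,(b/0.265+0.235)>b$,
we have $\beta<0.235$ and $p<1.308$.

The second coordinates of the vertices of $\Delta$ are $0$, $bp$ and
$b(1-ap)$, which gives the range of $x_n$. The side of $\Delta$ joining $Z$
with $L(Z)$ gives $x_n+(a+\beta)x_{n-1}\le p$. So if $x_n\le0\le x_{n+1}$,
then
$$a|x_n|\le1+bx_{n-1}\le1+\beta(p+|x_n|)=p+\beta|x_n|.$$
As $\beta<\rho b$, we get $|x_n|\le p/(a-\beta)\le\rho p$. We also get
$a|x_n|\le1/((1-\beta)(1-q))$, where $q=\beta/a$ satisfies $q(1+q)=b/a^2$.
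Always $b/a^2\le1/(4\times0.953\times1.738)$, so $q<0.1333$. If $b\le0.4$,
then $a>\rho(2+b)$ gives $\beta<0.21$ and $q<0.1237$. This
proves~\eqref{e:left}.
\end{proof}

\section{Velocities}\label{sec:vel}

Fix $b$. For an arbitrary sequence of signs $\e$, the linear system
\begin{equation}\label{e:lin}
x_{n+1}+a\e_nx_n-bx_{n-1}=1,\qquad n\in\Z,
\end{equation}
has a unique bounded solution $x(\e,a)$, given by a Neumann series with ratio
$(1+b)/a<1$. It is an orbit with itinerary $\e$ exactly when $\e_nx_n\ge0$ for
all $n$. Write $\dot x=\partial x/\partial a$. Each term of the series for
$x_0$ depends on finitely many symbols, so $x_0$ and $\dot x_0$ are continuous
functions of $(\e,a)$. In particular, the sequence $\dot x$ is bounded.

From now on $x$ is an orbit in $\Lambda$ and $\e$ is one of its itineraries.
Then
\begin{equation}\label{e:var}
\dot x_{n+1}+a\e_n\dot x_n-b\dot x_{n-1}=-|x_n|.
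\end{equation}

{\bf Continued fractions.} Since $a-\rho b>\sqrt2$, the contraction principle
gives unique sequences $\sigma_n,\theta_n\in(0,\rho]$ such that
$$\frac1{\sigma_n}=a+\e_n\e_{n+1}b\,\sigma_{n+1},\qquad
\frac1{\theta_n}=a+\e_n\e_{n-1}b\,\theta_{n-1}.$$
All these numbers are at least $1/(a+\rho b)>0.475$. Consequently,
$$\sigma_n\le\tau:=\frac1{a+0.475\,b}\qquad\text{if }\e_n=\e_{n+1}.$$

{\bf Future and past velocities.} Put
$$F_n=b\e_n\sigma_n\dot x_{n-1}-\dot x_n,\qquad
P_n=b(\dot x_n+\e_n\theta_n\dot x_{n+1}).$$
These bounded sequences measure the motion of the stable and of the unstable
lines. Substitution in~\eqref{e:var} gives
\begin{equation}\label{e:FP}
F_n=\e_n\sigma_n(|x_n|-F_{n+1}),\qquad
P_n=b\e_n\theta_n(P_{n-1}-|x_n|),
\end{equation}
and
\begin{equation}\label{e:D}
(a\e_0+b\e_1\sigma_1+b\e_{-1}\theta_{-1})\,\dot x_0=F_1+P_{-1}
\qquad\text{if }x_0=0.
\end{equation}

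\begin{lem}\label{l:global}
For all $n$ we have $|P_n|<0.65$ and $F_n\ge-1.4$. If $\e_n=-$, then
$F_n<1.354$. If $\e_{n-1}=-$ and $\e_n=+$, then
$F_n\ge-\max(0.96,\,1.698\,\tau)$.
\end{lem}

\begin{proof}
By~\eqref{e:FP}, $|P_n|\le\rho bp/(1-\rho b)<0.65$.

Let $C=\max(1.4,\,-\inf F_n)$ and $U=\rho(p+C)$. If $\e_n=+$ then $F_n\le U$,
and if $\e_n=-$ then $F_n\le\rho\max(F_{n+1},0)$. Hence $F_n\le U$ always, and
$F_n\le\rho U$ when $\e_n=-$.

Suppose that $\e_{n-1}=-$ and $\e_n=+$, so that $F_n\ge-\sigma_nF_{n+1}$. If
$\e_{n+1}=-$, this is at least $-U/2$. If $\e_{n+1}=+$, then $\sigma_n\le\tau$,
and $x_{n+1}\le1$ by~\eqref{e:orbit}. Thus
\begin{equation}\label{e:mp}
-F_n\le\max\big(U/2,\ \tau\rho(1+C)\big).
\end{equation}
Therefore for every $n$ the number $-F_n$ is at most
$$\begin{array}{ll}
(p+C)/2&\text{if }\e_n=+,\\[2pt]
\tau(ap-1+C)&\text{if }\e_n=\e_{n+1}=-,\\[2pt]
p/2+\max\big((p+C)/4,\ (1+C)/(2a)\big)&\text{if }\e_n=-,\ \e_{n+1}=+.
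\end{array}$$
In the last line we used~\eqref{e:left} and~\eqref{e:mp}.

At $C=1.4$ all three expressions are smaller than $1.4$. For the first one use
$p<1.308$. For the second one use $p<1+\rho b$ and
$0.468\,(\rho a-0.665)<0.4\,(a-1)$. For the third one, $3p/4+0.35<1.4$;
moreover $p<1+a-\sqrt2$, and the convex function $(1+a-\sqrt2)/2+1.2/a$ is
smaller than $1.4$ at $a=\sqrt2$ and at $a=2$. All three expressions have
slope smaller than $1$ in $C$, so $C>1.4$ is impossible. Substituting $C=1.4$
gives the other statements.
\end{proof}

We now turn to orbits that meet the vertical axis. For such an orbit, with
$x_0=0$, we write
$$\xi=-x_2=ax_1-1,\qquad B=1.2+\frac{bx_1}2-\Big(\rho+\frac a2\Big)\xi .$$

\begin{lem}\label{l:first}
If $x_0=0$, then
\begin{equation}\label{e:xi}
\xi>a-1-1.51\,b>0.054,\qquad
\xi>0.4142-0.738\,b\ge0.119\ \text{ if }b\le0.4 .
\end{equation}
In particular $\e_1=+$ and $\e_2=-$. Moreover, $F_2\le\max(0.46,B)$ and
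\begin{equation}\label{e:G}
x_1-B\ge G:=(3+b+b^2/4)\,x_1-2.615-0.354\,b .
\end{equation}
\end{lem}

\begin{proof}
We have $\xi=a-1+abx_{-1}$, and if $x_{-1}<0$ then~\eqref{e:left} applies to
it. To check that $a-1-1.51\,b>0.054$, use $a>\rho(2+b)$ for $b\le0.4475$ and
$a>0.953+1.738\,b$ for larger $b$. This proves~\eqref{e:xi}.

Now $F_2=\sigma_2(F_3-\xi)$ and $x_3=1-a\xi+bx_1$. If $\e_3=-$, then
$\xi\ge1/a$ and $\sigma_2\le1/a$, so $F_2\le(1.354-1/a)/a<0.46$. If $\e_3=+$,
then $F_3\le\rho(x_3+1.4)$, so $F_2\le\max(0,B)$. Finally, since $\xi>0$, the
product $(\rho+a/2)(ax_1-1)$ does not increase if $a$ is replaced by
$\rho(2+b)$. This gives~\eqref{e:G}.
\end{proof}

The bound $B$ is too weak when the orbit returns close to the vertical axis
after two steps. In that case we have to follow the orbit further.

\begin{lem}\label{l:one}
If $x_0=0$, then $F_2\le1$.
\end{lem}

\begin{proof}
The number $B=1.2+\kappa(1+\xi)/2-(\rho+a/2)\xi$ decreases with $\xi$. Since
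$a>\sqrt2+\kappa$, for $\xi\ge0.24$ we get $B<0.861+\kappa/2<1$. So let
$\xi<0.24$. By~\eqref{e:xi}, $b>0.236$ and $a>1.58$. Then
$$x_3=1+\kappa-(a-\kappa)\xi>0,\qquad r:=-x_4=a+b-1-(a^2-2b)\xi>0,$$
so $\e_3=+$ and $\e_4=-$. Put
\begin{align*}
W&=a^2-b+a\xi-x_3,\\
V&=aW-b(a+\xi)-r=a^3-2ab-2a-2b+1+(3a^2-4b)\xi .
\end{align*}
We have $1/(\sigma_3\sigma_4)=a/\sigma_4-b$ and
$1/(\sigma_2\sigma_3\sigma_4)=(a^2-b)/\sigma_4-ab$. Hence four applications
of~\eqref{e:FP} give
$$1-F_2=\sigma_2\sigma_3\sigma_4N,\qquad
N=V-\e_5\sigma_5\,(bW-|x_5|+F_6).$$
We must prove that $N\ge0$.

Fix $\xi\in[0,0.24]$ and regard $V$ as a polynomial in $a$ and $b$. It
increases with $a$. Along the line $a=\rho(2+b)$ its derivative with respect
to $b$ is $-2+\sqrt2\,b+1.5\rho b^2+(2+3b)\xi$, which is negative for
$b\le0.447$. Along the line $a=0.953+1.738\,b$ it increases for $b\ge0.447$.
Both lines have $a>1.7298$ at $b=0.447$. Evaluating at $(1.7298,\,0.447)$, we
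obtain
\begin{equation}\label{e:V}
V>0.275+7.18\,\xi .
\end{equation}
Thus $V>0.662$ always, $V>1.129$ if $\xi\ge0.119$, and $V>1.42$ if
$\xi\ge0.16$.

{\it The case $\e_5=-$.} Here $N=V+\sigma_5(Q+F_6)$, where
\begin{align*}
Q=bW+x_5&=1-(1-b)a(a-1)-b^2+a(a^2-b)\xi\\
&\ge1-1.51\,ab(1-b)-b^2+a(a^2-1)\xi>0.117+a(a^2-1)\xi .
\end{align*}
We used $a-1<\xi+1.51\,b$ and the fact that $1.51\,(2-b/2)b(1-b)+b^2$
increases on $[0,0.468]$. If $b\le0.4$, then $N>1.129-1.4\rho>0$. If $b>0.4$,
then $a>1.697$, $\tau<0.53$ and $Q>0.289$. By Lemma~\ref{l:global}, for
$\e_6=-$ we get $N>0.662-0.53\,(1.4-0.289)>0$, and for $\e_6=+$ we get
$N>0.662-\rho\,(0.96-0.289)>0$.

{\it The case $\e_5=+$.} Now $r<0.925$ by~\eqref{e:left}, and
\begin{equation}\label{e:W}
bW=\kappa(V+r)+b^2+\kappa b\xi<0.265\,V+0.494 .
\end{equation}
For fixed $a,b$, the expression $x_5=1-ar+bx_3$ increases with $\xi$. If
$\xi\le0.119$, then $b>0.4$ and $a>1.697$. At $\xi=0.119$ we would then have
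$ar>0.601+2.1\,b$ and $x_3<1.095$, so $x_5<0.399-1.005\,b<0$. Therefore
$\xi>0.119$. Likewise, if $\xi\le0.16$, then $b>0.344$ and $a>1.657$. At
$\xi=0.16$ we then have $ar>0.36+2.187\,b$ and $x_3<1.043$, so $x_5<0.25$.

Suppose that $\e_6=-$. Then $ax_5\ge1-br$, so $x_5>0.28$. Hence $\xi>0.16$ and
$V>1.42$, and
$$N\ge V-\rho\,(0.265\,V+0.494-0.28+1.354)>0 .$$

Suppose that $\e_6=+$. Then $1/\sigma_5=a+b\sigma_6$ and
$F_6\le\sigma_6(2.4-br)$, because $x_6\le1-br$. By~\eqref{e:W},
$$N/\sigma_5\ge aV+(b\sigma_6-\kappa)(V+r)-b^2-\kappa b\xi-2.4\,\sigma_6 .$$
The right-hand side is affine in $\sigma_6$. At $\sigma_6=0$ it exceeds
$(a-0.265)V-0.494>0$. At $\sigma_6=\rho$ it exceeds
\begin{equation}\label{e:last}
aV-\big(b^2-(\rho b-\kappa)V\big)-0.03-1.698 .
\end{equation}
If $b\ge0.4$, then $aV>1.697\times1.129>1.915$ and $\rho b-\kappa>0.047$, so
the term in the large parentheses is smaller than $0.167$. If $b\le0.4$, this
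term is at most $0.16$. Also, by~\eqref{e:xi} and~\eqref{e:V},
$$aV>\rho(2+b)\big(0.275+7.18\,(0.4142-0.738\,b)\big)>1.915,$$
since the middle expression decreases with $b$. In both cases~\eqref{e:last}
is positive.
\end{proof}

\section{Monotonicity}\label{sec:mono}

An itinerary can be lost only when its orbit crosses the vertical axis. The
next lemma shows that, as $a$ grows, every orbit that touches the axis moves
to the side prescribed by its itinerary.

\begin{lem}\label{l:trans}
If $x$ is an orbit in $\Lambda$ with itinerary $\e$, and $x_0=0$, then
$\e_0\dot x_0>0$.
\end{lem}

\begin{proof}
The first factor in~\eqref{e:D} has sign $\e_0$, and
$F_1=\sigma_1(x_1-F_2)$. So we have to prove that
$$F_2<\Theta:=x_1+P_{-1}/\sigma_1 .$$
Note that $x_1=1+bx_{-1}$ and $1/\sigma_1=a-b\sigma_2$.

{\it The case $\e_{-1}=+$.} Here $0\le x_1-1\le\rho b$ and
$P_{-1}\ge-\theta_{-1}(x_1-1+0.65\,b)$. Since
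$\theta_{-1}/\sigma_1\le a/(a-\rho b)\le1+b/2$, we get
$$\Theta\ge1-\rho b^2/2-0.65\,b\,(1+b/2)>1-b>0.46 .$$
By~\eqref{e:G} and $x_1\ge1$, we have $B\le0.615-0.646\,b<1-b$. So
Lemma~\ref{l:first} gives $F_2<\Theta$.

In the two remaining cases $\e_{-1}=-$. Write $r=|x_{-1}|$ and $y=br=1-x_1$.
Then $ar=1+bx_{-2}$, and by~\eqref{e:FP},
\begin{equation}\label{e:P}
P_{-1}=\theta_{-1}w,\qquad w=y+b^2\theta_{-2}\,(x_{-2}-\e_{-2}P_{-3}).
\end{equation}

{\it The case $\e_{-2}=\e_{-1}=-$.} We claim that $y<0.217$. This is clear if
$r<0.44$. Otherwise $a|x_{-2}|=1+r+bx_{-3}>0.82$, so $|x_{-2}|>0.41$ and
$y\le\sqrt2\,b(1-0.41\,b)/(2+b)$. The last expression increases on
$[0,0.468]$ and stays below $0.217$.

Since $b^2x_{-2}=ay-b\le0$, we have
$$w\ge y+\rho\,(ay-b-0.65\,b^2)\ge w_0:=(2+b/2)\,y-0.923\,b .$$
The ratio $\theta_{-1}/\sigma_1=(a-b\sigma_2)/(a+b\theta_{-2})$ lies between
$1/(1+b)$ and $1$. Hence $\Theta\ge x_1+\min(w_0,\,w_0/(1+b))$. In particular
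$\Theta>0.46$, and by~\eqref{e:G},
$$\Theta-B\ge G+\min\big(w_0,\,w_0/(1+b)\big).$$
The right-hand side decreases with $y$. At $y=0.217$ we have $w_0>0$, and the
right-hand side multiplied by $1+b$ is at least
$$0.168-0.652\,b+0.624\,b^2+0.195\,b^3\ \ge\ 0.168-0.684\,b+0.78\,b^2\ >\ 0,$$
where we used $b(b-0.4)^2\ge0$. Again Lemma~\ref{l:first} gives $F_2<\Theta$.

{\it The case $\e_{-2}=+$, $\e_{-1}=-$.} By Lemma~\ref{l:one} it suffices to
prove that $\Theta>1$, that is, $(a-b\sigma_2)w>(a-b\theta_{-2})y$. We have
$a-b\sigma_2>\sqrt2$ and $r<0.925$. So by~\eqref{e:P} it suffices to prove
that
\begin{equation}\label{e:need}
\sqrt2\,(x_{-2}-P_{-3})>0.925\,\max(0,\ \sigma_2/\theta_{-2}-1).
\end{equation}
Here $ax_{-2}=1+r+bx_{-3}$ and $r\ge1/a>1/2$.

If $\e_{-3}=+$, then $x_{-2}>0.75$, $P_{-3}\le0.65\,\rho b<0.216$ and
$\sigma_2/\theta_{-2}<1.49$. If $\e_{-3}=-$, then $|x_{-3}|<0.925$
by~\eqref{e:left}, and so
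\begin{gather*}
x_{-2}>\frac{1.5-0.925\,b}{2-b/2}>0.604,\qquad
P_{-3}<\rho b\,(0.925+0.65)<0.522,\\
\frac{\sigma_2}{\theta_{-2}}\le\frac{a-0.475\,b}{a-\rho b}<1.077 .
\end{gather*}
In both situations~\eqref{e:need} holds.
\end{proof}

\begin{theorem}\label{t:mono}
Let $(a,b),(a',b)\in S$ and $a<a'$. Then
$\Sigma_{a,b}\subsetneq\Sigma_{a',b}$, and the orbits of $L_{a',b}$ in
$\Lambda_{a',b}$ with itineraries in $\Sigma_{a,b}$ are uniformly bounded away
from the vertical axis. Moreover,
$$h_{\rm top}(L_{a,b}|_{\Lambda_{a,b}})<
h_{\rm top}(L_{a',b}|_{\Lambda_{a',b}}).$$
\end{theorem}

\begin{proof}
Put $g(\e,c)=\e_0x_0(\e,c)$ for $c\in[a,a']$. Call a subshift $K$
\emph{rooted} if the sequences whose sufficiently negative terms are all $+$
are dense in $K$. Suppose that $K$ is rooted and $g(\cdot,c)\ge0$ on $K$. Then
$x(\e,c)$ is an orbit of $L_{c,b}$ for each $\e\in K$. For a dense set of $\e$
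this orbit tends to $X$ in the past, so for all $\e\in K$ it lies in
$\Lambda_{c,b}$. If $g(\cdot,c)>0$ on $K$, then each of these orbits has only
one itinerary. In that case $K\subset\Sigma_{c,b}$, and the shift on $K$ is
conjugate to a subsystem of $L_{c,b}|_{\Lambda_{c,b}}$.

Take $K=\Sigma_{a,b}$. By Lemma~\ref{l:trans}, whenever $g(\cdot,c)\ge0$ on
$K$, we have $\partial g/\partial c>0$ at all zeros of $g(\cdot,c)$ in $K$. By
compactness, $g(\cdot,c)>0$ on $K$ for $c$ slightly larger than $a$. If there
were a first later $c\le a'$ at which $g(\cdot,c)$ has a zero in $K$, then $g$
would be negative just before it, which is impossible. So $g(\cdot,a')>0$ on
$K$. This proves the inclusion and the statement about the axis. The inclusion
is proper because $\Lambda_{a',b}$ meets the vertical axis.

Now fix $c\in(a,a')$. The subshift $\Sigma_{c,b}$ is transitive. Indeed, take
a point whose $\omega$-limit set is $\Lambda_{c,b}$, and an itinerary of it
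that belongs to $\Sigma_{c,b}$. The $\omega$-limit set of this itinerary codes
all of $\Lambda_{c,b}$, so by minimality it is $\Sigma_{c,b}$.

Let $K_n$ consist of the sequences all of whose words of length $n$ occur in
$\Sigma_{c,b}$. It is an irreducible subshift of finite type that contains the
constant sequence of $+$s, so it is rooted. We know that $g(\cdot,a')>0$ on
$\Sigma_{c,b}$, hence also on $K_n$ for large $n$. Finally,
$\Sigma_{a,b}\subsetneq\Sigma_{c,b}\subset K_n$, and a proper subshift of an
irreducible subshift of finite type has strictly smaller entropy
\cite[Corollary~4.4.9]{LM}. Therefore
\[
h_{\rm top}(L_{a,b}|_{\Lambda_{a,b}})\le h_{\rm top}(\Sigma_{a,b})
<h_{\rm top}(K_n)\le h_{\rm top}(L_{a',b}|_{\Lambda_{a',b}}).\qedhere
\]
\end{proof}

In particular, a periodic orbit of the attractor that misses the vertical axis
survives, with the same itinerary, for all larger $a$ with $(a,b)\in S$.

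\section{Energy}\label{sec:energy}

We now leave the set $S$, and the letters used in the preceding estimates are
free again. In the rest of the paper
\begin{equation}\label{e:par}
a=2\sin\frac\pi m,\qquad \delta:=1-b=\gamma a^3,\qquad
\frac1{32}\le\gamma\le\frac1{29},
\end{equation}
where $m$ is a large integer. The symbols $O$ and $o$ refer to $m\to\infty$,
uniformly in $\gamma$ and in the orbit. To prove such uniform statements we
may consider sequences with $m\to\infty$ and pass to subsequences.

Let $f(t)=1-|t|$. In the coordinates $(u,v)=(ax_n,ax_{n+1})$ we have
$L(u,v)=(v,\,bu+af(v))$. Hence $T=L^2$ sends $(u,v)$ to $(u',v')$, where
\begin{equation}\label{e:T}
u'=bu+af(v),\qquad v'=bv+af(u').
\end{equation}
We denote orbits of $T$ by $z_k=(u_k,v_k)$. The fixed points of $L$ are
$X=(x_*,x_*)$ and $Y=(y_*,y_*)$, with $x_*=a/(a+\delta)=1-O(a^2)$ and
$y_*=-a/(a-\delta)=-1-O(a^2)$. At both points the eigenvalues of $T$ are
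$1\pm a+O(a^2)$, and the eigendirections tend to the two diagonal directions.

{\bf The limit flow.} On bounded sets, $T$ is up to $O(a^2)$ an Euler step of
length $a$ for the Lipschitz vector field $(f(v),f(u))$. So during $O(1/a)$
iterates an orbit follows the flow of this field with error $O(a)$. The flow
commutes with the reflection $(u,v)\mapsto(v,u)$. It preserves
$H=\Phi(u)-\Phi(v)$, where $\Phi(t)=t-t|t|/2$. In the first, fourth and third
quadrants, respectively, $2H$ equals
$$(v-1)^2-(u-1)^2,\qquad 2-(u-1)^2-(v+1)^2,\qquad (u+1)^2-(v+1)^2 .$$

Let $\Gamma_0$ be the following loop of separatrices. It goes straight from
$(1,1)$ to $(2,0)$, then along a half-circle with center $(1,-1)$ through
$(2,-2)$ to $(0,-2)$, then straight to $(-1,-1)$, and along the diagonal back
to $(1,1)$. It surrounds the point $(1,-1)$ and closed orbits $\Gamma_e$,
$0<e<1$, on which $H=e$ and which run clockwise. Let $D$ be the union of the
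closed region bounded by $\Gamma_0$ and its reflection. The formulas for $H$
show that $D$ is the union of all bounded full orbits of the flow.

Let $A(e)$ be the area inside $\Gamma_e$. For $0\le e<1/2$ put
$$s=\sqrt{1-2e},\qquad \alpha=\arctan s .$$
Starting from its top, $\Gamma_e$ crosses the axes at
\begin{equation}\label{e:cross}
(1+s,0),\qquad (0,-1-s),\qquad (0,-1+s),\qquad (1-s,0),
\end{equation}
in this order, each time with transversal speed $s$. The part of the enclosed
region in the fourth quadrant has area $(1+s^2)(\pi-2\alpha)+2s\ge\pi s^2+2s$.
Each of the two other parts contains a triangle with base $2s$ and height
$1-\sqrt{1-s^2}\ge s^2/2$. Since $2s+s^3\ge3s^2$, we get
\begin{equation}\label{e:area}
A(e)\ge(\pi+3)s^2,\qquad A(0)=\pi+4 .
\end{equation}

\begin{lem}\label{l:loc}
All recurrent points of $L$ lie within distance $o(1)$ of $D$.
\end{lem}

\begin{proof}
The set $\{u,v\le-2\}$ is forward invariant, and the set $\{u,v\ge2\}$ is
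backward invariant. On each of them $L$ is a hyperbolic affine map whose fixed
point lies outside the set. Hence a recurrent orbit does not enter their
interiors.

If we rescale the plane by $c=1/|z|$, then $T$ becomes an approximate Euler
step for the field $(c-|v|,\,c-|u|)$. For $c=0$ the flow is a rotation in the
second and fourth quadrants, and it carries every unit vector into the open
first or third quadrant. By compactness, this happens within a bounded time
and with a uniform margin. So there is $C$ such that, for large $m$, every
orbit with a point of norm greater than $C$ enters the interior of one of the
two sets above.

Thus the recurrent points form an invariant set, bounded uniformly in $m$. Any
limit of such points as $m\to\infty$ has a bounded full orbit under the flow,
and so belongs to $D$.
\end{proof}

{\bf The energy.} Define
$$E(u,v)=H(u,v)+\frac a2f(u)f(v),\qquad
K(t,t')={\rm sgn}(t'-t)\max(0,-tt').$$
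We call the nonzero terms $K(u_k,u_{k+1})$ and $-K(v_k,v_{k+1})$ \emph{kicks}.
They occur only when a coordinate changes sign.

\begin{lem}\label{l:balance}
Suppose that $z_i,\dots,z_j$ stay in a fixed bounded set. Let $\mathcal P$ be
the polygonal line through them, and $\ell$ its length. Then
$$E(z_j)-E(z_i)=(\text{sum of the kicks})
+\gamma a^2\int_{\mathcal P}(v\,du-u\,dv)+O(a^3\ell).$$
\end{lem}

\begin{proof}
The function $K$ is the error of the trapezoid rule for $f$:
\begin{equation}\label{e:trap}
\Phi(t')-\Phi(t)=\tfrac12(t'-t)\big(f(t)+f(t')\big)+K(t,t').
\end{equation}
Together with~\eqref{e:T}, this gives the exact identity
\begin{multline*}
E(u',v')-E(u,v)=K(u,u')-K(v,v')\\
+\tfrac\delta2\Big(v\big(f(v)+f(v')\big)-u\big(f(u)+f(u')\big)\Big).
\end{multline*}
The last term is $\delta\,(vf(v)-uf(u'))+O(\delta|z'-z|)$. By~\eqref{e:T},
$a\,(vf(v)-uf(u'))=v(u'-u)-u(v'-v)$, which is the integral of $v\,du-u\,dv$
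over the segment from $z$ to $z'$. Since $\delta/a=\gamma a^2$, summation
gives the lemma.
\end{proof}

\section{Circuits}\label{sec:circ}

We compare the values of the energy on the sets
$$\Pi=\{u\le x_*<u'\},\qquad \Pi'=L^{-1}(\Pi)=\{v\le x_*<v'\}.$$
On $\Pi$ we have $0\le b(x_*-u)<a(x_*-|v|)$, so $\Pi$ lies within $O(a)$ of
the segment $\{u=1,\ |v|\le1\}$. At its points with $v\ge0$ this inequality
gives $0<1-u<1-v$, and so $E>0$. At its other points $E\ge1/2-o(1)$. Near $X$
we have $E\circ L=-E+O(\delta)$ by~\eqref{e:trap}. Therefore
\begin{equation}\label{e:sign}
E>0\ \text{ on }\Pi,\qquad E\le O(a^3)\ \text{ on the part of $\Pi'$ near }X .
\end{equation}

We consider orbits of $T$ with one of two beginnings. Either the orbit starts
at a point of $\Pi$ with energy $e\le0.6$, or it comes from $X$ along the half
of the unstable line that points toward $(2,0)$. In the second case we put
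$e=E(X)=O(a^5)$. We follow the orbit until its next visit to $\Pi\cup\Pi'$; if
instead it converges to $X$, we regard $X$ as its end. We call this piece of
the orbit a \emph{circuit} if its polygonal line has length $O(1)$ and, after
a reparametrization, is uniformly $o(1)$-close to $\Gamma_e$ traversed once.

\begin{lem}\label{l:circuit}
An orbit with such a beginning makes a circuit, unless it comes $o(1)$-close
to $Y$ and then either converges to $Y$ or leaves along the half of the
unstable line of $Y$ that points away from $D$. A circuit has at most four
kicks, and $E=e+O(a^2)$ along it. It ends either in $\Pi$ or $o(1)$-close to
$X$.
\end{lem}

\begin{proof}
We may assume that $e$ converges. If the limit is positive, then the orbit
follows a closed orbit of the flow and returns to $\Pi$ after $O(1/a)$ steps.

Suppose that the limit is $0$, so that the orbit starts $o(1)$-close to $X$.
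Near $X$, in the coordinates $U=u-x_*$, $V=v-x_*$, we have
$$U'=bU-aV,\qquad V'=bV-aU'.$$
One step after $\Pi$ the orbit is in the cone $U>0>V$. This cone is invariant,
and $U-V$ grows exponentially in it. So the orbit leaves $X$ along the half of
the unstable line that points toward $(2,0)$, and follows $\Gamma_0$ until it
is $o(1)$-close to $Y$. Apart from the exceptions in the statement, it then
leaves $Y$ along the diagonal and comes $o(1)$-close to $X$, with $U,V<0$. As
long as both coordinates remain non-positive, their moduli decrease. Hence the
orbit converges to $X$, or it meets $\Pi\cup\Pi'$ at a point $o(1)$-close to
$X$. The length of a passage near a saddle is bounded, however many steps it
takes, because both eigencoordinates vary monotonically there.

A transversal crossing of an axis produces at most one kick. The only other
possibility is that $e\to1/2$ and the orbit passes near $(1,0)$ or $(0,-1)$.
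Near $(1,0)$ the second difference of $v_k$ is $-a^2(1+o(1))$, so $v_k$
changes sign at most twice. Near $(0,-1)$ the second difference of $u_k$ is
$a^2(1+o(1))$, with the same consequence. Thus there are at most four kicks,
each of size $O(a^2)$, and Lemma~\ref{l:balance} gives $E=e+O(a^2)$.
\end{proof}

{\bf Phases.} Extend $u_k$ and $v_k$ to real $k$ by linear interpolation. For
a circuit with $e\le15/32$, that is $s\ge1/4$, let $t_1,t_2,t_3,t_4$ be the
times of the four crossings~\eqref{e:cross}. Thus $v$ vanishes at $t_1$ and
$t_4$, and $u$ vanishes at $t_2$ and $t_3$. Let $B$ be the function of period
$1$ such that $B(t)=t(1-t)$ on $[0,1]$.

\begin{lem}\label{l:gain}
Let $e'$ be the energy at the end of a circuit. If $e\ge15/32$, then
$e'-e>0.09\,a^2$ for large $m$. If $e\le15/32$, then
\begin{equation}\label{e:gain}
\frac{e'-e}{a^2}=2\gamma A(e)
+s^2\big(B(t_1)-B(t_2)+B(t_3)-B(t_4)\big)+o(1),
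\end{equation}
and, with $\omega=2\pi/m$,
\begin{equation}\label{e:phase}
t_2-t_1=\frac{3\pi/2-2\alpha}\omega+\frac12+o(1),\qquad
t_4-t_3=\frac{\pi/2-2\alpha}\omega-\frac12+o(1).
\end{equation}
\end{lem}

\begin{proof}
Since the length of a circuit is bounded, the integral in
Lemma~\ref{l:balance} is $2A(e)+o(1)$. If a coordinate vanishes at time $t$,
during a step in which it changes by $d$, then the kick has modulus $d^2B(t)$.

If $e\ge15/32$, then $|d|\le a(1/4+o(1))$ at each kick, so the sum of their
moduli is at most $a^2(1/16+o(1))$. Also
$2\gamma A(e)\ge A(0.6)/16=0.05\,\pi$. This proves the first statement. If
$e\le15/32$, then $|d|=a(s+o(1))$. The kicks at $t_1$ and $t_3$ are
non-negative, and those at $t_2$ and $t_4$ are non-positive. This
gives~\eqref{e:gain}.

To compute the phases, put $U=u-1$ and $V=v+1$. In the fourth quadrant
$E=1-(U^2+aUV+V^2)/2$, and up to an error $O(a^3)$ per step,~\eqref{e:T} reads
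$$U'=U+aV,\qquad V'=V-aU'.$$
Since $a=2\sin(\omega/2)$, the solutions of this linear recurrence are
$$U_k=R\sin(k\omega+\varphi),\qquad
V_k=R\cos\big((k+\tfrac12)\omega+\varphi\big),$$
and for them $U^2+aUV+V^2=R^2(1-a^2/4)$.

Consider the piece of the circuit between $t_1$ and $t_2$, or between $t_3$
and $t_4$. It consists of $O(1/a)$ steps in the fourth quadrant and $O(1)$
steps within distance $O(a)$ of that quadrant, at which the error is $O(a^2)$.
This remains true if $t_4<t_3$, which can happen when $e$ is small. Indeed,
between those two times $u\le0\le v$ near the origin, so $E\ge-O(a^2)$ forces
$|u|+|v|=O(a)$.

The powers of the matrix of the recurrence are uniformly bounded. Hence each
of the two pieces is $O(a^2)$-close to an exact solution with
$R^2=1+s^2+O(a^2)$, that is, with $\arccos(1/R)=\alpha+O(a^2)$. The crossings
are transversal, with $s\ge1/4$, so up to errors $O(a^2)$ we have
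\begin{align*}
(t_1+\tfrac12)\omega+\varphi&=\alpha,&
t_2\omega+\varphi&=3\pi/2-\alpha,\\
t_3\omega+\tilde\varphi&=-\pi/2+\alpha,&
(t_4+\tfrac12)\omega+\tilde\varphi&=-\alpha,
\end{align*}
where $\varphi$ and $\tilde\varphi$ belong to the two pieces. Subtracting and
dividing by $\omega$ gives~\eqref{e:phase}.
\end{proof}

\section{Oscillation of entropy}\label{sec:osc}

The two expressions in~\eqref{e:phase} differ by $m/2+1+o(1)$, whatever the
energy is. This is how the parity of $m$ affects all orbits at once.

\begin{lem}\label{l:odd}
If $m$ is large and odd, then the only recurrent points of $L$ are $X$, $Y$
and the points of one orbit of period two.
\end{lem}

\begin{proof}
We have $B(t+\psi)\le B(t)+B(\psi)$ for all $t,\psi$. For $t,\psi\ge0$ with
$t+\psi\le1$ the difference of the two sides is $2t\psi$, and the other cases
follow because $B$ is even and periodic. Also
$B(\psi)+B(\psi+1/2)=1/4+\psi-2\psi^2\le3/8$ for $\psi\in[0,1/2]$, and
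therefore this sum is at most $3/8$ for all $\psi$. Since $m$ is
odd,~\eqref{e:phase} gives
$$B(t_1)-B(t_2)+B(t_3)-B(t_4)\ge-3/8-o(1).$$
By~\eqref{e:area}, $2\gamma A(e)\ge s^2(\pi+3)/16$, and $(\pi+3)/16>3/8$. So
by Lemma~\ref{l:gain} there is a constant $c>0$ such that every circuit
satisfies
\begin{equation}\label{e:up}
e'\ge e+ca^2 .
\end{equation}
By~\eqref{e:sign} and Lemma~\ref{l:circuit}, every circuit therefore ends in
$\Pi$.

In the fourth quadrant $T$ has a fixed point within $O(a^2)$ of $(1,-1)$. In
the coordinates $U,V$ centered at it, $T$ multiplies the form $bU^2+aUV+V^2$
by $b^2$. The ellipse on which this form is at most $0.9$ lies in the fourth
quadrant, so it is attracted to the fixed point. It contains all points of
$\Pi$ with $E\ge0.6$. The fixed point has period two for $L$.

Suppose that there is one more recurrent point of $L$. It is also recurrent
for $T$. Its orbit avoids the ellipse and the image of the ellipse under $L$,
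does not converge to $X$ or $Y$, and by Lemma~\ref{l:loc} stays $o(1)$-close
to $D$. So it follows closed orbits or separatrices of the flow inside $D$,
and, as in the proof of Lemma~\ref{l:circuit}, it meets $\Pi\cup\Pi'$.
Applying $L$ if necessary, we may assume that it meets $\Pi$, where its energy
is between $0$ and $0.6$. The exceptions in Lemma~\ref{l:circuit} are
excluded, so the orbit makes a circuit and returns to $\Pi$, again with energy
less than $0.6$. This can be repeated forever, which contradicts~\eqref{e:up}.
\end{proof}

Since the plane is not compact, by $h_{\rm top}(L)$ we mean the entropy of the
extension of $L$ to the sphere that fixes $\infty$.

\begin{lem}\label{l:even}
If $m$ is large and even, then $h_{\rm top}(L)>0$.
\end{lem}

\begin{proof}
Consider the orbits that come from $X$ along the half of the unstable line
pointing toward $(2,0)$. For them $e=O(a^5)$ and $\alpha=\pi/4+O(a^5)$. As $m$
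is even, both expressions in~\eqref{e:phase} equal $1/2+o(1)$ modulo $1$. Note
that the first of them was computed using only the orbit up to time $t_2$.
Note also that
$$B(t)-B(t+\tfrac12)=t-\tfrac14\quad\text{for }0\le t\le\tfrac12,\qquad
0.446<2\gamma(\pi+4)<0.493 .$$
The time $t_1$ depends continuously on the point of the unstable half-line,
and it decreases by $1$ when we apply $T$. So there is a segment $I$ of this
half-line, as close to $X$ as we wish, on which $t_1$ runs from an integer $j$
to $j+0.005$ and stays between these values. We will find two points of $I$
whose orbits come back on opposite sides of the stable line of $X$.

{\it All points of $I$ make circuits.} In the third quadrant use the
coordinates $U=u-y_*$, $V=v-y_*$. There $T$ multiplies the form
$J=(bU^2+aUV-V^2)/2$ by $b^2$. The form $2J$ is the product of an unstable
eigencoordinate, close to $U+V$, and a stable one, close to $U-V$. The
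difference $E-J$ is a quadratic polynomial in $U,V$ whose coefficients are
$O(a^2)$ and whose constant term is $O(a^4)$.

The form $v\,du-u\,dv$ vanishes along the diagonal. So by
Lemma~\ref{l:balance}, when the orbit of a point of $I$ comes $o(1)$-close to
$Y$, its energy is at least $a^2(0.446-1/4-o(1))$. Hence $J>0$ there. The
stable coordinate is positive, because the orbit comes from $(0,-2)$. So the
unstable coordinate is positive too, and the orbit leaves $Y$ toward the
origin. By Lemma~\ref{l:circuit} it makes a circuit.

{\it The continuous function $t_3$ varies by more than $1$ on $I$.} Suppose
that it does not. Then there are times $k<l$, common to all points of $I$,
such that $T^k(I)$ is $o(1)$-close to $(0,-2)$, $T^l(I)$ is $o(1)$-close to
the origin, and all images of $I$ from time $k$ to time $l$ lie in the third
quadrant. On $T^l(I)$ the unstable coordinate is $2+o(1)$. By linearity, on
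$T^k(I)$ it is constant up to a factor $1+o(1)$. The stable coordinate on
$T^k(I)$ is $2+o(1)$. Since $J=O(a^2)$ on $T^k(I)$, it follows that $J$ varies
there by $o(a^2)$. So does $E-J$, because $T^k(I)$ has diameter $o(1)$.
However, by Lemma~\ref{l:balance} and the choice of $I$, the values of $E$ at
the two ends of $T^k(I)$ differ by $a^2(0.005+o(1))$. This is a contradiction.

{\it A homoclinic crossing.} Choose a segment $I_0\subset I$ on which $t_3$
stays between an integer and an adjacent half-integer, and takes these values
at the endpoints. By~\eqref{e:gain}, for the endpoint at which $t_3$ is an
integer,
$$e'/a^2\le0.493-\tfrac14+0.005-\tfrac14+o(1)<-0.001 .$$
For the other endpoint, $e'/a^2\ge0.446-o(1)$. By~\eqref{e:sign}, the first
circuit ends in $\Pi'$ and the second one in $\Pi$. Afterwards these two
orbits leave $X$ along opposite halves of its unstable line.

Take eigencoordinates $(\xi,\eta)$ at $X$, in which
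$T(\xi,\eta)=(\lambda\xi,\mu\eta)$ with $\lambda>1>\mu>0$ on a square
$[-r,r]^2$ of fixed small size. We may assume that
$I_0=[\xi_1,\xi_2]\times\{0\}$, with $0<\xi_1<\xi_2<r$. All points of $I_0$
pass the origin within $O(1)$ steps of each other, and then follow the
diagonal. So for some $k$ the arc $T^k(I_0)$ lies in the open square. By the
preceding paragraph, $\xi$ has opposite signs at its ends.

{\it A horseshoe.} The rest is the usual argument for a topological crossing,
compare~\cite{BW}. For large $n$ consider the rectangles
\begin{align*}
R&=\lambda^{-n}[-r,r]\times[-r,r],\\
R_0&=\lambda^{-2n-k}[-r,r]\times[-r,r],\qquad
R_1=\lambda^{-n}[\xi_1,\xi_2]\times[-r,r].
\end{align*}
Then $R_0$ and $R_1$ are disjoint and lie in $R$, and $T^n(R_1)$ tends to
$I_0$ as $n\to\infty$. Call an arc in $R$ crossing if it joins the two
vertical sides of $R$. For large $n$, every crossing arc contains a subarc in
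$R_0$ and a subarc in $R_1$ whose images under $T^{n+k}$ are crossing.
Therefore every one-sided sequence of visits to $R_0$ and $R_1$ is realized by
an orbit of $T^{n+k}$, and $h_{\rm top}(T^{n+k})\ge\log2$.
\end{proof}

\begin{theorem}\label{t:osc}
There is $m_0$ such that if $m\ge m_0$, $a=2\sin(\pi/m)$ and
$a^3/32\le1-b\le a^3/29$, then
$$h_{\rm top}(L_{a,b})>0\ \text{ for even }m,\qquad
h_{\rm top}(L_{a,b})=0\ \text{ for odd }m .$$
Consequently, for every $b<1$ sufficiently close to $1$ there are
$n\ge0.03\,(1-b)^{-1/3}$ and parameters $0<a_1<a_2<\dots<a_{2n}<1$ such that
$h_{\rm top}(L_{a_i,b})$ is positive for odd $i$ and zero for even $i$. In
particular, $a\mapsto h_{\rm top}(L_{a,b})$ is not monotone.
\end{theorem}

\begin{proof}
For even $m$ use Lemma~\ref{l:even}. For odd $m$, by Lemma~\ref{l:odd} and the
Poincar\'e recurrence theorem, every invariant probability measure on the
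sphere is carried by five points. By the variational principle the entropy is
zero.

For fixed $b=1-\delta$, the integers $m$ such that
$29\delta\le(2\sin(\pi/m))^3\le32\delta$ are consecutive. As $\delta\to0$ they
tend to infinity, and their number is
$$2\pi\big(29^{-1/3}-32^{-1/3}\big)\,\delta^{-1/3}+O(1).$$
The coefficient of $\delta^{-1/3}$ is greater than $0.065$. Since the parity
of $m$ alternates, this proves the second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} K.\ Burns, H.\ Weiss, \emph{A geometric criterion for positive
topological entropy}, Comm.\ Math.\ Phys.\ {\bf 172} (1995), 95--118.

\bibitem{HLW} E.\ Hairer, C.\ Lubich, G.\ Wanner, \emph{Geometric Numerical
Integration}, 2nd ed., Springer, 2006.

\bibitem{I1} Y.\ Ishii, \emph{Towards a kneading theory for Lozi mappings I: A
solution of the pruning front conjecture and the first tangency problem},
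Nonlinearity {\bf 10} (1997), 731--747.

\bibitem{I2} Y.\ Ishii, \emph{Towards a kneading theory for Lozi mappings II:
Monotonicity of the topological entropy and Hausdorff dimension of
attractors}, Comm.\ Math.\ Phys.\ {\bf 190} (1997), 375--394.

\bibitem{IS} Y.\ Ishii, D.\ Sands, \emph{Monotonicity of the Lozi family near
the tent-maps}, Comm.\ Math.\ Phys.\ {\bf 198} (1998), 397--406.

\bibitem{KKY} I.\ Kan, H.\ Ko\c cak, J.\ A.\ Yorke, \emph{Antimonotonicity:
concurrent creation and annihilation of periodic orbits}, Ann.\ of Math.\
{\bf 136} (1992), 219--252.

\bibitem{K1} K.\ Kilassa Kvaternik, \emph{Tangential homoclinic points for
Lozi maps}, arXiv:2412.12536.

\bibitem{K2} K.\ Kilassa Kvaternik, \emph{Accumulation sets and zero entropy
dynamics in the Lozi map}, arXiv:2604.22632.

\bibitem{LM} D.\ Lind, B.\ Marcus, \emph{An Introduction to Symbolic Dynamics
and Coding}, Cambridge University Press, 1995.

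\bibitem{MT} J.\ Milnor, W.\ Thurston, \emph{On iterated maps of the
interval}, Lecture Notes in Math.\ {\bf 1342}, Springer, 1988, 465--563.

\bibitem{M} M.\ Misiurewicz, \emph{Strange attractors for the Lozi mappings},
Ann.\ New York Acad.\ Sci.\ {\bf 357} (1980), 348--358.

\bibitem{MS1} M.\ Misiurewicz, S.\ \v Stimac, \emph{Symbolic dynamics for Lozi
maps}, arXiv:1601.01745.

\bibitem{MS3} M.\ Misiurewicz, S.\ \v Stimac, \emph{The zero entropy locus for
the Lozi maps}, arXiv:2411.17836.

\bibitem{MV} M.\ Misiurewicz, E.\ Visinescu, \emph{Kneading sequences of skew
tent maps}, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ {\bf 27} (1991),
125--140.

\bibitem{Y} I.\ B.\ Yildiz, \emph{Monotonicity of the Lozi family and the zero
entropy locus}, Nonlinearity {\bf 24} (2011), 1613--1628.

\end{thebibliography}

\end{document}
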